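\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,url,amsthm}
\usepackage{cite, hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\algA}{\mathbf{A}}
\newcommand{\fam}[1]{\mathsf{#1}}

\DeclareMathOperator{\pEq}{\mathsf{pEq}}
\DeclareMathOperator{\pId}{\mathsf{pId}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Equation solvability over arbitrary finite supernilpotent algebras]{The equation solvability problem over arbitrary finite supernilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
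In 2017 Kompatscher, and independently Idziak and Krzaczkowski, proved that equations over a finite supernilpotent algebra with a Mal'cev term can be solved in polynomial time. The exponent has since been lowered from a Ramsey number to a power of the size of the algebra. We show that the Mal'cev term is not needed and that the exponent can be lowered to the degree of supernilpotency. Over every finite $k$-supernilpotent algebra of finite type, a fixed number of equations in $n$ variables and of total length $\ell$ can be solved deterministically with $O(n^k)$ evaluations and in time $O(n^{k-1}\ell)$, and by a randomized algorithm in time $O(\ell)$. We also show that this number of evaluations is optimal for every algebra with Mal'cev term whose degree of supernilpotency is exactly $k$.
\end{abstract}

\maketitle

\section{Introduction}

An equation over a finite algebra can always be solved by trying all assignments, and it is a basic problem to determine for which algebras, and by how much, this search can be shortened. Nilpotency is one of the main sources of fast algorithms. Goldmann and Russell~\cite{GR} showed that equation solvability over finite nilpotent groups is in P, and Horv\'ath~\cite{Horvath} gave a proof that also covers nilpotent rings. Kompatscher~\cite{Kompatscher} and Idziak and Krzaczkowski~\cite{IK} extended this to finite supernilpotent algebras with a Mal'cev term. Their algorithms test all assignments with at most $d$ non-zero entries, where $d$ is a Ramsey number. For an equation of length $\ell$ in $n$ variables this takes time $O(n^d\ell)$.

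Several later papers have lowered the exponent. K\'arolyi and Szab\'o~\cite{KS} did so for nilpotent rings, and F\"oldv\'ari~\cite{Foldvari} reached the exponent $\frac12|G|^2\log|G|$ for nilpotent groups $G$. For a supernilpotent algebra $\algA$ with Mal'cev term and basic operations of arity at most $\mu$, Aichinger~\cite{AichingerSystems} obtained $d=s|A|^{\log_2\mu+\log_2|A|+1}$ for systems of $s$ equations. The best general bound we know of is due to Kawa{\l}ek and Krzaczkowski~\cite{KK}. They reduce to the case that $|A|$ is a power of a prime $q$ and obtain $d=|A|^{1+\log_q\mu}$ for one equation. They also give a randomized algorithm that runs in linear time. Both \cite{AichingerSystems} and \cite{KK} split the algebra into factors of prime power order and describe each factor by polynomials over a finite field. This depends on the Mal'cev term. Without it, finite supernilpotent algebras are still nilpotent~\cite{KearnesSzendrei}, but we are not aware of an earlier polynomial time algorithm for them.

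In Section~\ref{section:algorithm} we remove the Mal'cev term and replace the above exponents by the degree of supernilpotency. Our main result, Theorem~\ref{theorem:main}, states that over \emph{every} finite $k$-supernilpotent algebra any fixed number of equations can be solved with $O(n^k)$ evaluations. In finite type this takes deterministic time $O(n^{k-1}\ell)$, hence $O(\ell^k)$, and a randomized algorithm needs time $O(\ell)$. The exponent depends neither on the size of the algebra, nor on the arities of its operations, nor on the number of equations. It improves the bounds above already for groups and rings: a group of nilpotency class $k$ is $k$-supernilpotent~\cite{AE}, as is a ring $R$ with $R^{k+1}=0$, and in both cases we can take $k\leq\log_2|A|$.

In Section~\ref{section:optimal} we show that $\Omega(n^k)$ evaluations are necessary for every finite algebra with Mal'cev term that is not $(k-1)$-supernilpotent. For arbitrary finite supernilpotent algebras we express the optimal number of evaluations in terms of the number of polynomial operations. We also construct sets of $O(n^{k+\varepsilon})$ assignments that contain a solution of every solvable equation. The rest of the introduction fixes our terminology.

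\subsection{The computational problems}
Let $\algA$ be a finite algebra with domain $A$. A \emph{polynomial} over $\algA$ is a term in which elements of $A$ may occur as constants, and $\Pol_n(\algA)$ is the set of $n$-ary operations induced by polynomials. Given two polynomials, the \emph{equation solvability problem} $\pEq(\algA)$ is to decide whether they agree somewhere, and the \emph{identity checking problem} $\pId(\algA)$ is to decide whether they agree everywhere.

We treat a more general task. For fixed $s$, the input consists of polynomials $p_1,\ldots,p_s$ in the variables $x_1,\ldots,x_n$, and we want to compute the \emph{range} of the map $F=(p_1,\ldots,p_s)\colon A^n\to A^s$. The range tells us which Boolean combinations of equations between the $p_i$ are solvable. The input is given either by terms or by a circuit, and $\ell\geq n$ denotes its total size.

A \emph{black-box algorithm} is given $n$ and has access to $F$ only by evaluating it at tuples, which it may choose adaptively. Statements on the number of evaluations hold for algebras of any type. Statements on running times are for algebras of finite type and refer to a random access machine with unit cost for operations on words of $O(\log \ell)$ bits, and for drawing a random element of $A$. Implied constants may depend on $\algA$, $k$ and $s$.

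\subsection{Supernilpotent algebras and maps}
Let $A$ and $B$ be finite non-empty sets and let $0\in A$ be an arbitrary element. We write $\N=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. The \emph{support} $\supp\bar a$ of a tuple $\bar a$ is the set of positions of its non-zero entries. For $I\subseteq\N$ let $A^{(I)}$ be the set of all $\bar a\in A^{\N}$ whose support is a finite subset of $I$. We identify $A^{([n])}$ with $A^n$. If $\bar a$ and $\bar b$ have disjoint supports, then $\bar a\oplus\bar b$ is the tuple that has the non-zero entries of both and is $0$ elsewhere. No algebraic operation is involved here.

A map between two sets of tuples is a \emph{substitution} if each coordinate of its output depends on at most one coordinate of its input. A \emph{cube} is a substitution with domain $\{0,1\}^J$ for a finite set $J$ of \emph{directions}. We identify $\{0,1\}^J$ with the power set of $J$ and write cubes as $(\bar c_T)_{T\subseteq J}$. For example, every tuple $\bar b$ gives a cube whose vertex $\bar b_T$ agrees with $\bar b$ on $T$ and is $0$ elsewhere.

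\begin{definition}\label{definition:sn}
A map $f\colon A^{(I)}\to B$ is \emph{$k$-supernilpotent} if every cube $(\bar c_T)_{T\subseteq[k+1]}$ in $A^{(I)}$ has the following property: if the equation
\[ f(\bar c_T)=f(\bar c_{T\cup\{k+1\}}) \]
holds for all $T\subseteq[k]$ with at most one exception, then it holds for all $T\subseteq [k]$. An algebra is \emph{$k$-supernilpotent} if all its polynomial operations are, and it is \emph{supernilpotent} if this is the case for some $k$. The least such $k$ is its \emph{degree} of supernilpotency.
\end{definition}

The directions of a cube correspond to blocks of variables, and by reflecting the cube we can always move the exception to $T=[k]$. For algebras, Definition~\ref{definition:sn} is therefore the usual condition that the $(k+1)$-ary commutator $[\mathbf 1_{\algA},\ldots,\mathbf 1_{\algA}]$ of Bulatov~\cite{Bulatov} equals $\mathbf 0_{\algA}$; see also~\cite{AM}. We need no commutator theory apart from the following direct consequences of the definition.
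\begin{itemize}
\item[(S1)] If $f_1,\ldots,f_r$ are $k$-supernilpotent maps with the same domain, then $(f_1,\ldots,f_r)$ is $k$-supernilpotent.
\item[(S2)] If $f$ is $k$-supernilpotent and $\sigma$ is a substitution, then $f\circ\sigma$ is $k$-supernilpotent.
\item[(S3)] A pointwise limit of $k$-supernilpotent maps $A^{(I)}\to B$ is $k$-supernilpotent.
\item[(S4)] Let $f$ be $k$-supernilpotent and let $(\bar c_T)_{T\subseteq S}$ be a cube with $|S|>k$. If $f(\bar c_T)=\beta$ for all $T\subsetneq S$, then $f(\bar c_S)=\beta$.
\end{itemize}
For (S2), note that substitutions map cubes to cubes. For (S4), apply the definition to a face with $k+1$ directions that contains $\bar c_S$.

A \emph{Mal'cev term} is a term $m$ with $m(x,x,y)=m(y,x,x)=y$. As an example of what is gained by not assuming one, consider $\Z_6\times\{0,1\}$ with the operations $(a,u)+(b,v)=(a+b,0)$ and $(a,u)*(b,v)=(uv,0)$. A polynomial operation that is not a projection has a constant second component, and its first component is a sum of functions of at most two variables. So this algebra is $2$-supernilpotent and has no Mal'cev term. Its equations express the solvability of quadratic congruences modulo $6$ in Boolean variables, where the two primes cannot be treated separately.

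\section{Equation solvability in finite supernilpotent algebras}\label{section:algorithm}

Throughout this section $k\geq1$. The main step is Lemma~\ref{lemma:kernel}. It states that, by inspecting only $k$ new coordinates at a time, we can find a bounded set of coordinates on which a $k$-supernilpotent map already takes all its values.

We start from Ramsey's theorem, as do \cite{GR,Horvath,Kompatscher,IK}. We use it in the following form: for all $q$ and $L$ there is a $d$ such that, for every coloring of the subsets of $[d]$ with $q$ colors, there is an $L$-element set $V\subseteq [d]$ whose subsets of equal size have equal color. The earlier proofs apply it to a normal form of the polynomial. We apply it directly to the values of the map.

\begin{lemma}\label{lemma:ramsey}
For all $k,q\geq1$ there are positive integers $d=d(k,q)$ and $e=e(k,q)$ with the following property. If $|B|\leq q$ and $g\colon\{0,1\}^d\to B$ is $k$-supernilpotent, then $g(H)=g(\emptyset)$ for some $H\subseteq[d]$ with $|H|=e$.
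\end{lemma}

\begin{proof}
Let $e=(q^k)!$ and let $d$ be given by Ramsey's theorem for $q$ and $L=e+k$. Then there are a set $V\subseteq[d]$ of size $e+k$ and a function $\gamma$ such that $g(H)=\gamma(|H|)$ for all $H\subseteq V$. For $0\leq i\leq e$ let $w_i=(\gamma(i),\ldots,\gamma(i+k-1))$. We claim that
\begin{equation}\label{eq:windows}
w_i=w_j\iff w_{i+1}=w_{j+1}\qquad\text{for }0\leq i<j<e.
\end{equation}
Choose $X\subseteq Y\subseteq V$ with $|X|=i$ and $|Y|=j$, and $Z\subseteq V\setminus Y$ with $|Z|=k$. The sets $X\cup T$ and $Y\cup T$ for $T\subseteq Z$ form a cube with $k+1$ directions. The left side of \eqref{eq:windows} says that $g(X\cup T)=g(Y\cup T)$ for all $T\neq Z$, and the right side says the same for all $T\neq\emptyset$. By Definition~\ref{definition:sn} either side implies the equation for all $T$. This proves \eqref{eq:windows}.

Two of the tuples $w_0,\ldots,w_{q^k}$ coincide, say $w_i=w_{i+\pi}$ with $1\leq\pi\leq q^k$. By \eqref{eq:windows} we get $w_h=w_{h+\pi}$ for all $0\leq h\leq e-\pi$. Since $\pi$ divides $e$, it follows that $w_0=w_e$. So every $e$-element subset $H$ of $V$ is as required.
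\end{proof}

This already frees the interpolation lemma of~\cite{Kompatscher} from the Mal'cev term. Note that the following bound does not depend on $|A|$.

\begin{lemma}\label{lemma:interpolation}
Let $f\colon A^n\to B$ be $k$-supernilpotent and $d=d(k,|B|)$. For every $\bar b\in A^n$ there is a set $T\subseteq[n]$ with $|T|<d$ and $f(\bar b_T)=f(\bar b)$.
\end{lemma}

\begin{proof}
Let $T$ be a smallest set with $f(\bar b_T)=f(\bar b)$. If $T$ had a $d$-element subset $D$, then Lemma~\ref{lemma:ramsey}, applied to the map $H\mapsto f(\bar b_{T\setminus H})$ on the subsets of $D$, would give a smaller such set.
\end{proof}

We obtain a counterpart of the characterization of supernilpotency in~\cite{Kompatscher} that holds for all finite algebras.

\begin{corollary}
A finite algebra $\algA$ is supernilpotent if and only if there is a $d\geq 1$ such that, for all $n$ and all $p,p'\in\Pol_n(\algA)$, every cube $(\bar c_T)_{T\subseteq J}$ in $A^n$ has a vertex $\bar c_T$ with $|T|<d$, $p(\bar c_T)=p(\bar c_J)$ and $p'(\bar c_T)=p'(\bar c_J)$. In particular, homomorphic images of finite supernilpotent algebras are supernilpotent.
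\end{corollary}

\begin{proof}
If $\algA$ is supernilpotent, apply Lemma~\ref{lemma:interpolation} to $T\mapsto(p(\bar c_T),p'(\bar c_T))$. Conversely, let $d$ be as stated, let $f\in\Pol_n(\algA)$, and let $(\bar c_T)_{T\subseteq[d+1]}$ be a cube with $f(\bar c_T)=f(\bar c_{T\cup\{d+1\}})$ for all $T\subsetneq[d]$. Replacing the variables that belong to direction $d+1$ by constants, we get polynomials $p,p'$ with $p(\bar c_T)=f(\bar c_T)$ and $p'(\bar c_T)=f(\bar c_{T\cup\{d+1\}})$ for $T\subseteq[d]$. For a suitable $T\subsetneq[d]$ we then have $p(\bar c_{[d]})=p(\bar c_T)=p'(\bar c_T)=p'(\bar c_{[d]})$. So $\algA$ is $d$-supernilpotent. The last statement follows because polynomials and cubes can be lifted along surjective homomorphisms.
\end{proof}

The fact that $H$ has a prescribed size in Lemma~\ref{lemma:ramsey} implies that every value is taken on a constant fraction of all tuples. For algebras with Mal'cev term this was shown in~\cite{KK} by means of polynomials over finite fields.

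\begin{lemma}\label{lemma:density}
There is a $\delta=\delta(k,|A|,|B|)>0$ such that, for every $n$, every non-empty fiber of a $k$-supernilpotent map $f\colon A^n\to B$ has at least $\delta|A|^n$ elements.
\end{lemma}

\begin{proof}
Identify the set $A$ with $\Z_N$, where $N=|A|$. Let $d$ and $e$ be as in Lemma~\ref{lemma:ramsey} for $q=|B|$, and let $D=Ned$. Call $\bar y\in\Z_N^D$ \emph{balanced} if every element of $\Z_N$ occurs exactly $ed$ times in it.

For every $k$-supernilpotent $g\colon\Z_N^D\to B$ there is a balanced $\bar y$ with $g(\bar y)=g(\bar 0)$. Indeed, if a tuple has at least $d$ zeros and $a\neq0$, then by Lemma~\ref{lemma:ramsey} we can change exactly $e$ of its zeros to $a$ without changing the value of $g$. Starting from $\bar 0$, we do this $d$ times for every $a\neq0$. At least $ed$ zeros remain throughout, and the result is balanced.

Now let $\bar b\in A^n$. For $h\colon[n]\to[D]$ consider the substitution $\sigma_h(\bar y)=(b_i+y_{h(i)})_{i\in[n]}$. By the above, for every $h$ there is a balanced $\bar y$ with $f(\sigma_h(\bar y))=f(\bar b)$. Hence one balanced $\bar y$ satisfies this equation for at least a fraction $N^{-D}$ of all $h$. For this $\bar y$ and a uniformly random $h$, the tuple $\sigma_h(\bar y)$ is uniformly distributed on $A^n$. So we can take $\delta=N^{-D}$.
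\end{proof}

Searching through the tuples given by Lemma~\ref{lemma:interpolation} would again lead to a Ramsey number in the exponent. To avoid this we show that a set $M$ of coordinates that can imitate any $k$ other coordinates can imitate any number of them. We first prove this for possibly infinite $M$, where we do not have to keep track of how many coordinates are used up.

Call a cube $\bar z=(\bar z_T)_{T\subseteq R}$ \emph{rooted} if $\bar z_\emptyset=\bar 0$. All its vertices then have their support in $\supp\bar z_R$, which we call the support of $\bar z$. If two rooted cubes with the same directions have disjoint supports, then their vertexwise sum $\bar z\oplus\bar z'$ is a rooted cube.

\begin{definition}
Let $M\subseteq\N$ and let $R$ be a finite set. An \emph{$R$-family} is a family $\fam g=(g_T)_{T\subseteq R}$ of maps $g_T\colon A^{(M)}\to B$. For two $R$-families we write $\fam g\to\fam h$ if for every finite $K\subseteq M$ there is a rooted cube $(\bar z_T)_{T\subseteq R}$ in $A^{(M\setminus K)}$ such that
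\[ g_T(\bar y\oplus\bar z_T)=h_T(\bar y)\qquad\text{for all }T\subseteq R\text{ and }\bar y\in A^{(K)}. \]
We call such a cube a \emph{witness over $K$}. For $S\subseteq R$ let $\fam g|_S$ be the $S$-family $(g_T)_{T\subseteq S}$.
\end{definition}

Clearly $\fam g\to\fam g$, and $\fam g\to\fam h$ implies $\fam g|_S\to\fam h|_S$. The second part of the next lemma is modelled on the theorem of Ellis~\cite{Ellis} that the enveloping semigroup of a distal system is a group.

\begin{lemma}\label{lemma:symmetry}
The relation $\to$ is transitive. If all members of $\fam g$ are $k$-supernilpotent, then $\fam g\to\fam h$ implies $\fam h\to\fam g$.
\end{lemma}

\begin{proof}
Fix a finite set $K\subseteq M$. Suppose $\fam g\to\fam h\to\fam h'$. Let $\bar z'$ be a witness for $\fam h\to\fam h'$ over $K$, and let $\bar z$ be a witness for $\fam g\to\fam h$ over the union of $K$ and the support of $\bar z'$. Then
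\[ g_T(\bar y\oplus\bar z'_T\oplus\bar z_T)=h_T(\bar y\oplus\bar z'_T)=h'_T(\bar y) \]
for all $T\subseteq R$ and $\bar y\in A^{(K)}$. This proves transitivity.

For the second statement let $d=d(k,q)$ with $q=|B|^{2^{|R|}|A|^{|K|}}$. Choose rooted cubes $\bar z^1,\ldots,\bar z^d$ one after the other, such that $\bar z^j$ is a witness for $\fam g\to\fam h$ over the union of $K$ and the supports of $\bar z^1,\ldots,\bar z^{j-1}$. For $H\subseteq[d]$ let $\bar z^H=\bigoplus_{j\in H}\bar z^j$ and
\[ G(H)=\bigl(g_T(\bar y\oplus\bar z^H_T)\bigr)_{T\subseteq R,\ \bar y\in A^{(K)}}. \]
For fixed $T$ and $\bar y$ the map $H\mapsto\bar y\oplus\bar z_T^H$ is a cube, so $G$ is $k$-supernilpotent by (S1) and (S2). It takes at most $q$ values. By Lemma~\ref{lemma:ramsey} there is a non-empty $H$ with $G(H)=G(\emptyset)$. Let $j=\max H$ and $H'=H\setminus\{j\}$. By the choice of $\bar z^j$,
\[ g_T(\bar y)=g_T(\bar y\oplus\bar z_T^{H'}\oplus\bar z_T^j)=h_T(\bar y\oplus\bar z_T^{H'}) \]
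for all $T\subseteq R$ and $\bar y\in A^{(K)}$. So $\bar z^{H'}$ is a witness for $\fam h\to\fam g$ over $K$.
\end{proof}

In the following proof we correct a cube one face at a time. This idea is familiar from the completion of Host--Kra cubes in nilpotent groups~\cite{HK}.

\begin{lemma}\label{lemma:localglobal}
Let $f\colon A^{(\N)}\to B$ be $k$-supernilpotent, let $M,R\subseteq\N$ be disjoint with $R$ finite, and let $\bar b\in A^{(\N)}$. Define $R$-families $\fam f$ and $\fam g$ by
\[ f_T(\bar y)=f(\bar y),\qquad g_T(\bar y)=f(\bar y\oplus\bar b_T)\qquad\text{for }T\subseteq R\text{ and }\bar y\in A^{(M)}. \]
If $\fam f|_S\to\fam g|_S$ for all $S\subseteq R$ with $1\leq|S|\leq k$, then $\fam f\to\fam g$.
\end{lemma}

\begin{proof}
Let $f^*$ be the restriction of $f$ to $A^{(M)}$, so that all members of $\fam f$ equal $f^*$. The members of $\fam f$ and $\fam g$ are $k$-supernilpotent by (S2). Hence by Lemma~\ref{lemma:symmetry} it is enough to prove $\fam g\to\fam f$.

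List the subsets of $R$ as $S_1,S_2,\ldots$ in order of non-decreasing size. We show by induction on $j$ that there is an $R$-family $\fam h$ with
\begin{equation}\label{eq:induction}
\fam g\to\fam h\qquad\text{and}\qquad h_T=f^*\text{ for all }T\in\{S_1,\ldots,S_j\}.
\end{equation}
The case $j=2^{|R|}$ is our goal. For $j=1$ we take $\fam h=\fam g$. Now let $\fam h$ satisfy \eqref{eq:induction} and let $S=S_{j+1}$. All proper subsets of $S$ occur among $S_1,\ldots,S_j$, and none of $S_1,\ldots,S_j$ contains $S$.

Suppose first that $|S|>k$. Let $\bar y\in A^{(M)}$ and let $\bar z$ be a witness for $\fam g\to\fam h$ over $\supp\bar y$. The tuples $\bar c_T=\bar y\oplus\bar z_T\oplus\bar b_T$ for $T\subseteq S$ form a cube, and
\[ f(\bar c_T)=g_T(\bar y\oplus\bar z_T)=h_T(\bar y). \]
For $T\subsetneq S$ this value is $f(\bar y)$. By (S4) also $h_S(\bar y)=f(\bar y)$. Thus $h_S=f^*$, and $\fam h$ satisfies \eqref{eq:induction} for $j+1$.

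Suppose now that $|S|\leq k$. Then $\fam f|_S\to\fam g|_S\to\fam h|_S$, so Lemma~\ref{lemma:symmetry} gives $\fam h|_S\to\fam f|_S$. For $\nu\in\N$ let $(\bar z^\nu_T)_{T\subseteq S}$ be a witness for this over $M\cap[\nu]$. We extend it to a rooted cube with directions $R$ by setting $\bar z^\nu_T=\bar z^\nu_{T\cap S}$. For $T\subseteq R$ and $\bar y\in A^{(M)}$ the element $h_T(\bar y\oplus\bar z^\nu_T)$ of the finite set $B$ is defined for all large $\nu$. There are only countably many pairs $(T,\bar y)$. So by a diagonal argument there is an infinite sequence of indices $\nu$ along which each of these elements is eventually constant. Call its eventual value $h'_T(\bar y)$.

For finite $K\subseteq M$ there are finitely many pairs $(T,\bar y)$ with $\bar y\in A^{(K)}$. Hence $\bar z^\nu$ is a witness for $\fam h\to\fam h'$ over $K$ for all large $\nu$ in the sequence. By transitivity $\fam g\to\fam h'$. The choice of $\bar z^\nu$ gives $h'_S=f^*$. Finally let $T\in\{S_1,\ldots,S_j\}$. Then $T\cap S$ is a proper subset of $S$, so $h_T=f^*=h_{T\cap S}$. Therefore
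\[ h_T(\bar y\oplus\bar z^\nu_T)=h_{T\cap S}(\bar y\oplus\bar z^\nu_{T\cap S})=f(\bar y) \]
for every $\bar y\in A^{(M)}$ and all large $\nu$. So $h'_T=f^*$, and $\fam h'$ satisfies \eqref{eq:induction} for $j+1$.
\end{proof}

We now return to finitely many coordinates. Let $f\colon A^n\to B$, let $K\subseteq[n]$, and let $(i_1,\ldots,i_r)$ be a sequence of distinct elements of $[n]\setminus K$. Its \emph{type over $K$} is the map $A^{(K)}\times A^r\to B$ that sends $(\bar y,\bar u)$ to the value of $f$ at the tuple obtained from $\bar y$ by writing $u_1,\ldots,u_r$ in the positions $i_1,\ldots,i_r$. Borrowing a word from model theory, we say that a set $K'$ with $K\subseteq K'\subseteq[n]$ \emph{saturates} $K$ if every such sequence with $1\leq r\leq k$ has the same type over $K$ as some sequence from $K'\setminus K$.

There are at most $k|B|^{|A|^{|K|+k}}$ such types, and adding one representative of each of them to $K$ gives a set that saturates $K$. Accordingly we define
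\[ \kappa_0=0,\qquad\kappa_{j+1}=\kappa_j+k^2|B|^{|A|^{\kappa_j+k}}. \]
A \emph{saturating chain} for $f$ is a chain $\emptyset=K_0\subseteq K_1\subseteq\cdots\subseteq K_t\subseteq[n]$ in which every set saturates its predecessor and $|K_j|\leq\kappa_j$ for all $j$.

\begin{lemma}\label{lemma:kernel}
There is a $t=t(k,|A|,|B|)$ such that, for every $n$, every $k$-supernilpotent $f\colon A^n\to B$ and every saturating chain $K_0\subseteq\cdots\subseteq K_t$ for $f$, we have $f(A^n)=f(A^{(K_t)})$.
\end{lemma}

\begin{proof}
Suppose not. Then for every $t$ there are a $k$-supernilpotent map $f^t\colon A^{n_t}\to B$, a saturating chain $K^t_0\subseteq\cdots\subseteq K^t_t$ for it, and a tuple $\bar b^t\in A^{n_t}$ with $f^t(\bar b^t)\notin f^t(A^{(K^t_t)})$. By Lemma~\ref{lemma:interpolation} we may assume that $|\supp\bar b^t|<d=d(k,|B|)$.

We renumber the coordinates so that those in $\supp\bar b^t$ come first, then the remaining ones in $K^t_1$, then the remaining ones in $K_2^t$, and so on. Then $\supp\bar b^t\subseteq[d]$ and $K^t_j\subseteq[d+\kappa_j]$. We regard $f^t$ as a map on $A^{(\N)}$ that ignores the coordinates beyond $n_t$. By a diagonal argument there is an infinite sequence of indices $t$ along which
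\begin{itemize}
\item $\bar b^t$ is a fixed tuple $\bar b$,
\item for every $j$, the set $K^t_j$ is eventually a fixed set $K_j$,
\item for every $\bar y\in A^{(\N)}$, the value $f^t(\bar y)$ is eventually a fixed element $f(\bar y)$.
\end{itemize}
The map $f$ is $k$-supernilpotent by (S2) and (S3). Let $M=\bigcup_jK_j$. Every $\bar y\in A^{(M)}$ lies in $A^{(K^t_t)}$ for all large $t$ in the sequence, and therefore
\begin{equation}\label{eq:missed}
f(\bar b)\notin f(A^{(M)}).
\end{equation}

Let $R=\supp\bar b\setminus M$, and let $\fam f$ and $\fam g$ be as in Lemma~\ref{lemma:localglobal}. We verify the hypothesis of that lemma. Let $S=\{i_1,\ldots,i_r\}\subseteq R$ with $1\leq r=|S|\leq k$, and let $K\subseteq M$ be finite. Choose $j$ with $K\subseteq K_j$. Then choose $t>j$ in the sequence so large that $K^t_j=K_j$, that $K^t_{j+1}=K_{j+1}$, and that $f^t$ agrees with $f$ on the finite set $A^{(K_{j+1}\cup R)}$. We have $S\subseteq[n_t]\setminus K_j$. So some sequence $(i'_1,\ldots,i'_r)$ from $K_{j+1}\setminus K_j$ has the same type over $K_j$ as $(i_1,\ldots,i_r)$, with respect to $f^t$. For $T\subseteq S$ let $\bar z_T$ arise from $\bar b_T$ by moving the entries in the positions $i_1,\ldots,i_r$ to the positions $i'_1,\ldots,i'_r$. This is a rooted cube in $A^{(M\setminus K)}$, and $f(\bar y\oplus\bar z_T)=f(\bar y\oplus\bar b_T)$ for all $T\subseteq S$ and $\bar y\in A^{(K)}$. Hence $\fam f|_S\to\fam g|_S$.

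Lemma~\ref{lemma:localglobal} now gives $\fam f\to\fam g$. Write $\bar b=\bar y\oplus\bar b_R$ with $\bar y\in A^{(M)}$, and let $\bar z$ be a witness for $\fam f\to\fam g$ over $\supp\bar y$. Then $f(\bar y\oplus\bar z_R)=g_R(\bar y)=f(\bar b)$, which contradicts \eqref{eq:missed}.
\end{proof}

For terms we can save a factor $n$ by performing many evaluations at once. We use that a rooted forest can be preprocessed in linear time such that lowest common ancestors~\cite{HT}, and the ancestor of a node at a given depth~\cite{BFC}, can be found in constant time.

\begin{lemma}\label{lemma:batch}
Let $\algA$ be a finite algebra of finite type. Given a polynomial $p(x_1,\ldots,x_n)$ as a term of length $\ell$ and a tuple $\bar a\in A^n$, the values of $p$ at all tuples that differ from $\bar a$ in at most one coordinate can be computed in total time $O(\ell+n)$.
\end{lemma}

\begin{proof}
First compute the value at $\bar a$ of every node of the term tree, and list the leaves of each variable from left to right. Next build a forest on the pairs $(v,c)$, where $v$ is a node and $c\in A$. If $v$ has a parent $v'$, then the parent of $(v,c)$ is $(v',c')$, where $c'$ is the value of $v'$ when $v$ has the value $c$ and the siblings of $v$ keep their values at $\bar a$. Preprocess the tree and the forest for ancestor queries. All this takes time $O(\ell+n)$.

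Suppose that $x_i$ labels $\ell_i\geq1$ leaves and is given a new value. Let $U$ consist of the root, these leaves, and the lowest common ancestors of consecutive ones among them. Then $|U|\leq2\ell_i$ and $U$ is closed under lowest common ancestors. The tree that the ancestor relation induces on $U$ can be built in time $O(\ell_i)$, by passing through the leaves from left to right and keeping the rightmost path on a stack.

We compute the new values of the nodes of $U$ from the bottom up. Let $w$ be a child, in the term tree, of a node of $U$. If $x_i$ does not occur in the subtree of $w$, then $w$ keeps its value. Otherwise this subtree contains a unique highest node $v\in U$, and all its occurrences of $x_i$ lie in the subtree of $v$. If $c$ is the new value of $v$, then the new value of $w$ is the second entry of the ancestor of $(v,c)$ at the depth of $w$. Since arities are bounded, each node of $U$ takes constant time. Summing over all $i$ and all new values gives the claim.
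\end{proof}

We can now prove the main result.

\begin{theorem}\label{theorem:main}
Let $k,s\geq1$ and let $\algA$ be a finite $k$-supernilpotent algebra. Given polynomials $p_1,\ldots,p_s$ in $n$ variables and of total size $\ell$, the range of $F=(p_1,\ldots,p_s)$, together with a preimage of each value, can be computed
\begin{enumerate}
\item by a deterministic black-box algorithm with $O(n^k)$ evaluations;
\item deterministically in time $O(n^{k-1}\ell)$ for terms, and in time $O(n^k\ell)$ for circuits;
\item with probability at least $2/3$ in time $O(\ell)$, for terms and circuits, by a randomized algorithm that never reports a value outside the range.
\end{enumerate}
In particular, if $\algA$ is of finite type, then $\pEq(\algA)$ and $\pId(\algA)$ can be decided in time $O(\ell^k)$ for terms of length $\ell$.
\end{theorem}

\begin{proof}
Let $B=A^s$. The map $F\colon A^n\to B$ is $k$-supernilpotent by (S1). Let $t$ be the constant from Lemma~\ref{lemma:kernel}. We start with $K_0=\emptyset$ and do the following for $j=0,\ldots,t-1$. We evaluate $F$ at all tuples that have at most $k$ non-zero entries outside $K_j$. From these values we read off the type over $K_j$ of every sequence of at most $k$ distinct coordinates outside $K_j$. We form $K_{j+1}$ by adding to $K_j$ one representative of each type that occurs. The result is a saturating chain for $F$. Finally we evaluate $F$ on $A^{(K_t)}$. By Lemma~\ref{lemma:kernel} this gives the whole range.

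The numbers $t$ and $\kappa_t$ do not depend on the input, so the algorithm uses $O(n^k)$ evaluations. This proves (1). There are boundedly many types and each is a table of bounded size, so the work apart from the evaluations is $O(n^k)$. For circuits each evaluation takes time $O(\ell)$. For terms, note that every tuple needed in round $j$ differs in at most one coordinate from one of the $O(n^{k-1})$ tuples with at most $k-1$ non-zero entries outside $K_j$. Applying Lemma~\ref{lemma:batch} to each of these tuples and each $p_i$ proves (2).

For (3), evaluate $F$ at $u$ independent uniformly random tuples. By Lemma~\ref{lemma:density} the probability of missing some value is at most $|B|(1-\delta)^u$. This is below $1/3$ for a suitable constant $u$.
\end{proof}

The constants in Theorem~\ref{theorem:main} are very large, and our compactness argument gives no explicit bound for $t$. However, $t$ can be computed from $k$, $|A|$ and $|B|$. If the statement of Lemma~\ref{lemma:kernel} fails for some $t$, then we can restrict the counterexample to $K_t$ and the support of a tuple given by Lemma~\ref{lemma:interpolation}. So it already fails for some $n\leq\kappa_t+d(k,|B|)$, and each $t$ can be checked by a finite search.

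\section{The optimal number of evaluations}\label{section:optimal}

We first show that in the setting of~\cite{Kompatscher} the bound in Theorem~\ref{theorem:main}(1) is sharp for every single algebra, if $k$ is its degree of supernilpotency.

\begin{theorem}\label{theorem:lower}
Let $k\geq1$ and let $\algA$ be a finite algebra with a Mal'cev term that is not $(k-1)$-supernilpotent. Then there is a $c\in A$ such that every deterministic black-box algorithm that decides whether an equation $p(x_1,\ldots,x_n)=c$ is solvable needs $\Omega(n^k)$ evaluations.
\end{theorem}

\begin{proof}
Take a polynomial and a cube that violate Definition~\ref{definition:sn} for $k-1$, with the exception at $T=[k-1]$. Insert the constant coordinates and group the others by their direction. This gives a polynomial $f(\bar x_1,\ldots,\bar x_k)$ and tuples $\bar a_i,\bar b_i$ such that $f(\bar w,\bar a_k)=f(\bar w,\bar b_k)$ for all $\bar w\in\prod_{i<k}\{\bar a_i,\bar b_i\}$ other than $(\bar b_1,\ldots,\bar b_{k-1})$, while
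\[ o=f(\bar b_1,\ldots,\bar b_{k-1},\bar a_k)\quad\text{and}\quad c=f(\bar b_1,\ldots,\bar b_{k-1},\bar b_k) \]
are different. Let $m$ be the Mal'cev term and put
\[ r(\bar x_1,\ldots,\bar x_k)=m\bigl(f(\bar x_1,\ldots,\bar x_k),\,f(\bar x_1,\ldots,\bar x_{k-1},\bar a_k),\,o\bigr). \]
Then $r(\bar b_1,\ldots,\bar b_k)=c$, and $r$ has the value $o$ on the rest of $\prod_{i\leq k}\{\bar a_i,\bar b_i\}$.

Let $v$ be the number of variables of $r$ and $N=\lfloor n/v\rfloor$. Among $x_1,\ldots,x_n$ choose pairwise disjoint copies $\bar x_{i,1},\ldots,\bar x_{i,N}$ of the blocks $\bar x_i$. The operation $x\cdot y=m(x,o,y)$ has the neutral element $o$. For $E\subseteq[N]^k$ let $p_E$ be the product, in any order and bracketing, of the polynomials $r(\bar x_{1,j_1},\ldots,\bar x_{k,j_k})$ for $(j_1,\ldots,j_k)\in E$, where $p_\emptyset=o$. For $j\in[N]^k$ let $\bar u_j\in A^n$ assign $\bar b_i$ to $\bar x_{i,j_i}$ and $\bar a_i$ to the other copies of $\bar x_i$, for every $i$. Then $p_E(\bar u_j)=c$ if $j\in E$, and $p_E(\bar u_j)=o$ otherwise.

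Run the algorithm on the constant polynomial $o$. It evaluates on some set $Q$ and reports that there is no solution. Suppose that $|A|^{|Q|}<2^{N^k}$. Then $p_E$ and $p_{E'}$ agree on $Q$ for some $E\neq E'$, and we may assume that there is a $j\in E\setminus E'$. The polynomial $p=m(p_E,p_{E'},o)$ has the value $o$ on $Q$, so the algorithm also reports that $p=c$ has no solution. But $p(\bar u_j)=m(c,o,o)=c$. This contradiction shows that $|Q|\geq N^k/\log_2|A|$.
\end{proof}

Thus a finite algebra with Mal'cev term has a deterministic black-box algorithm with polynomially many evaluations if and only if it is supernilpotent, and then the optimal exponent is its degree of supernilpotency.

Without a Mal'cev term the optimal number of evaluations is given by the number of polynomial operations. Call $X\subseteq A^n$ a \emph{test set} for a set $\mathcal F$ of maps on $A^n$ if $f(X)=f(A^n)$ for all $f\in\mathcal F$.

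\begin{lemma}\label{lemma:counting}
Let $|B|\geq2$ and let $\mathcal F$ be a non-empty set of $k$-supernilpotent maps $A^n\to B$. Then the following holds, with implied constants that depend only on $k$, $|A|$ and $|B|$.
\begin{enumerate}
\item A deterministic black-box algorithm that decides for all $f,g\in\mathcal F$ whether $f=g$ needs at least $\log_{|B|}|\mathcal F|$ evaluations of $(f,g)$.
\item $\mathcal F$ has a test set of size $O(1+\log|\mathcal F|)$.
\item $\log|\mathcal F|=O(n^k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the runs on $(f,f)$ and on $(g,g)$ receive the same answers, then so does the run on $(f,g)$, and hence $f=g$. So the runs on the pairs $(f,f)$ end in distinct leaves of a decision tree with at most $|B|$ branches at each node. This proves (1).

By Lemma~\ref{lemma:density}, a list of $u$ independent random tuples fails to be a test set with probability at most $|\mathcal F||B|(1-\delta)^u$. This proves (2).

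The algorithm in the proof of Theorem~\ref{theorem:main}(1) works for every $k$-supernilpotent map. Applied to $(f,g)$ it decides whether $f=g$ with $O(n^k)$ evaluations. So (3) follows from (1).
\end{proof}

The algorithms of~\cite{Kompatscher,IK,AichingerSystems,KK} evaluate on a test set that is written down in advance, whereas ours is adaptive. Lemma~\ref{lemma:counting} shows that test sets of size $O(n^k)$ exist. For polynomials of degree $k$ over a fixed prime field such sets are provided explicitly by the generator of Viola~\cite{Viola}. In our setting we get explicit sets of almost this size by iterating one set of constant size, in the manner of product codes.

\begin{theorem}\label{theorem:testsets}
Let $\algA$ be a finite $k$-supernilpotent algebra with $|A|\geq2$, and let $s\geq2$.
\begin{enumerate}
\item The least number of evaluations with which a deterministic black-box algorithm can compute the range of $s$ polynomials in $n$ variables is $\Theta(\log|\Pol_n(\algA)|)$. The same holds for the least size of a test set for $\Pol_n(\algA)^s$. Moreover $|\Pol_n(\algA)|\leq2^{O(n^k)}$.
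\item For every fixed $\varepsilon>0$, a test set for $\Pol_n(\algA)^s$ of size $O(n^{k+\varepsilon})$ can be listed deterministically in time $O(n^{k+1+\varepsilon})$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply parts (1) and (3) of Lemma~\ref{lemma:counting} to $\Pol_n(\algA)$ and part (2) to $\Pol_n(\algA)^s$, and note that evaluating on a test set is a black-box algorithm.

For (2), let $B=A^s$ and $d=d(k,|B|)$. By Lemma~\ref{lemma:counting} there is a constant $\lambda$ such that, for every $N\geq 1$, the $k$-supernilpotent maps $[d]^N\to B$ have a test set of size at most $\lambda N^k$. Choose an integer $\rho\geq2$ with $\lambda d^k\leq\rho^\varepsilon$, let $N=d\rho$, and fix such a test set $Y\subseteq[d]^N$. Then $|Y|\leq\rho^{k+\varepsilon}$.

We define sets $X_j\subseteq A^{d\rho^j}$, starting with $X_0=A^d$. Let $\Sigma=A^{\rho^j}$. Regard $X_j$ as a subset of $\Sigma^d$ and $A^{d\rho^{j+1}}$ as $\Sigma^N$, and put
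\[ X_{j+1}=\{(u_{y_1},\ldots,u_{y_N}) : \bar y\in Y,\ (u_1,\ldots,u_d)\in X_j\}. \]
We show by induction that $X_j$ is a test set for all $k$-supernilpotent maps $A^{d\rho^j}\to B$. Let $f$ be such a map for $j+1$ and let $\beta$ be one of its values. By (S2), $f$ is also $k$-supernilpotent as a map $\Sigma^N\to B$. By Lemma~\ref{lemma:interpolation} it takes the value $\beta$ at a tuple with fewer than $d$ non-zero entries from $\Sigma$. So all entries of this tuple are among some $v_1,\ldots,v_d\in\Sigma$. The map $\bar y\mapsto f(v_{y_1},\ldots,v_{y_N})$ on $[d]^N$ is $k$-supernilpotent and takes the value $\beta$, so it does so at some $\bar y\in Y$. For this $\bar y$, the map $(u_1,\ldots,u_d)\mapsto f(u_{y_1},\ldots,u_{y_N})$ on $A^{d\rho^j}$ is $k$-supernilpotent and takes the value $\beta$, so it does so on $X_j$. Hence $\beta\in f(X_{j+1})$.

We have $|X_j|\leq|A|^d\rho^{j(k+\varepsilon)}$. Given $n$, take the least $j$ with $d\rho^j\geq n$ and project $X_j$ to the first $n$ coordinates. This is a test set of size $O(n^{k+\varepsilon})$, and the recursion lists it in time $O(n^{k+1+\varepsilon})$.
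\end{proof}

The bound on $|\Pol_n(\algA)|$ in Theorem~\ref{theorem:testsets} was known in congruence modular varieties (see~\cite{AichingerSpectrum}) and for abelian algebras~\cite{BM}.

Our lower bounds concern black-box algorithms only. They use long polynomials, and they do not exclude faster algorithms that inspect the input. We were not able to decide whether the linear running time of Theorem~\ref{theorem:main}(3) can be reached deterministically for $k\geq2$. This contains a well-known derandomization problem. Let $U,V,W$ be $N\times N$ matrices over the two-element field. Over the dihedral group of order $8$ the word
\[ \prod_{j=1}^N\Bigl[\prod_{i=1}^Nx_i^{U_{ij}},\prod_{h=1}^Ny_h^{V_{jh}}\Bigr]\cdot\prod_{i,h=1}^N[x_i,y_h]^{W_{ih}} \]
has length $O(N^2)$ and induces the same operation as $\prod_{i,h}[x_i,y_h]^{(UV+W)_{ih}}$. It therefore takes the non-trivial central value if and only if $UV\neq W$. So a deterministic linear time algorithm for this group would verify matrix products in time $O(N^2)$. To our knowledge this has only been achieved with randomness; see~\cite{Kunnemann} for a discussion of the problem. We end with this question and a weaker form of it.

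\begin{question}
Is there an absolute constant $C$ such that $\pEq(\algA)$ can be decided deterministically in time $O(\ell^C)$ for every finite supernilpotent algebra $\algA$ of finite type? Can one take $C=1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AichingerSpectrum}
E.~Aichinger. Bounding the free spectrum of nilpotent algebras of prime power order. \emph{Israel J. Math.}, 230:919--947, 2019.

\bibitem{AichingerSystems}
E.~Aichinger. Solving systems of equations in supernilpotent algebras. In \emph{MFCS 2019}, LIPIcs 138, article 72, 2019. arXiv:1901.07862.

\bibitem{AE}
E.~Aichinger and J.~Ecker. Every $(k+1)$-affine complete nilpotent group of class $k$ is affine complete. \emph{Internat. J. Algebra Comput.}, 16:259--274, 2006.

\bibitem{AM}
E.~Aichinger and N.~Mudrinski. Some applications of higher commutators in Mal'cev algebras. \emph{Algebra Universalis}, 63:367--403, 2010.

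\bibitem{BFC}
M.~A. Bender and M.~Farach-Colton. The level ancestor problem simplified. \emph{Theoret. Comput. Sci.}, 321:5--12, 2004.

\bibitem{BM}
J.~Berman and R.~McKenzie. Clones satisfying the term condition. \emph{Discrete Math.}, 52:7--29, 1984.

\bibitem{Bulatov}
A.~Bulatov. On the number of finite Mal'tsev algebras. In \emph{Contributions to General Algebra 13}, pages 41--54, 2001.

\bibitem{Ellis}
R.~Ellis. Distal transformation groups. \emph{Pacific J. Math.}, 8:401--405, 1958.

\bibitem{Foldvari}
A.~F\"oldv\'ari. The complexity of the equation solvability problem over nilpotent groups. \emph{J. Algebra}, 495:289--303, 2018.

\bibitem{GR}
M.~Goldmann and A.~Russell. The complexity of solving equations over finite groups. \emph{Inform. and Comput.}, 178:253--262, 2002.

\bibitem{HT}
D.~Harel and R.~E. Tarjan. Fast algorithms for finding nearest common ancestors. \emph{SIAM J. Comput.}, 13:338--355, 1984.

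\bibitem{Horvath}
G.~Horv\'ath. The complexity of the equivalence and equation solvability problems over nilpotent rings and groups. \emph{Algebra Universalis}, 66:391--403, 2011.

\bibitem{HK}
B.~Host and B.~Kra. \emph{Nilpotent Structures in Ergodic Theory}. American Mathematical Society, 2018.

\bibitem{IK}
P.~M. Idziak and J.~Krzaczkowski. Satisfiability in multi-valued circuits. In \emph{LICS 2018}. arXiv:1710.08163.

\bibitem{KS}
G.~K\'arolyi and C.~Szab\'o. Evaluation of polynomials over finite rings via additive combinatorics. \emph{Publ. Mat.}, 66:197--205, 2022.

\bibitem{KK}
P.~Kawa{\l}ek and J.~Krzaczkowski. Even faster algorithms for CSAT over supernilpotent algebras. In \emph{MFCS 2020}, LIPIcs 170, article 55, 2020. arXiv:2002.08634.

\bibitem{KearnesSzendrei}
K.~A. Kearnes and \'A.~Szendrei. Is supernilpotence super nilpotence? \emph{Algebra Universalis}, 81, 2020. arXiv:1907.03216.

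\bibitem{Kompatscher}
M.~Kompatscher. The equation solvability problem over supernilpotent algebras with Mal'cev term. \emph{Internat. J. Algebra Comput.}, 28:1005--1015, 2018. arXiv:1710.03083.

\bibitem{Kunnemann}
M.~K\"unnemann. On nondeterministic derandomization of Freivalds' algorithm: consequences, avenues and algorithmic progress. In \emph{ESA 2018}, LIPIcs 112, 2018.

\bibitem{Viola}
E.~Viola. The sum of $d$ small-bias generators fools polynomials of degree $d$. \emph{Comput. Complexity}, 18:209--217, 2009.

\end{thebibliography}

\end{document}
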